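\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vlambda}{{\vec{\lambda}}}
\newcommand{\vmu}{{\vec{\mu}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rep}{\mathbf{rep}}
\newcommand{\br}[1]{{\langle #1 \rangle}}

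\begin{document}

\title{Geometric Satake via Euler Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A web for a simple group $G$ defines a constructible function on a Satake fibre, whose value at a polygon is the Euler characteristic of its space of fillings. Fontaine, Kamnitzer and Kuperberg conjectured that these functions form a copy of the category of tensor products of minuscule representations. We decide the conjecture for every $G$ that has a minuscule weight. It holds in types $A$, $D$ and $E_6$. It fails in types $B$, $C$ and $E_7$, but for $E_7$ it becomes true once four-valent vertices are allowed. In the simply laced cases we also obtain a basis that is unitriangular with respect to the components of the Satake fibre, and hence a semicanonical basis of the invariant space.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles a conjecture of Fontaine, Kamnitzer and Kuperberg \cite[\S7]{FKK}. It predicts that the geometric Satake correspondence for minuscule representations remains true when homology classes are replaced by constructible functions, and intersection numbers by Euler characteristics.

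Let $G$ be a simple, simply connected complex group with Langlands dual $H$. Put $\cO=\C[[t]]$, $\cK=\C((t))$ and $\Gr=H(\cK)/H(\cO)$. Two points of $\Gr$ have a distance $\d(L,L')$, which is a dominant weight of $G$. Given a sequence $\vlambda=(\lambda_1,\dots,\lambda_m)$ of nonzero dominant minuscule weights, a {\em polyline} of type $\vlambda$ is a sequence $(L_0,\dots,L_m)$ with $\d(L_{i-1},L_i)=\lambda_i$. It is a {\em polygon} if $L_m=L_0$. The polygons with $L_0=t^0$ form the {\em Satake fibre} $F(\vlambda)$.

A {\em web} $w$ is an oriented trivalent graph in a disk, with edges labelled by minuscule weights so that every vertex carries a nonzero invariant. A {\em filling} of a polygon $p$ assigns a point of $\Gr$ to each face of $w$. The outer faces must receive the vertices of $p$, and adjacent faces must lie at the distance written on the edge between them. Set
$$E(w)(p)=\chi(\{\text{fillings of }p\}).$$
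The functions $E(w)$ span a pivotal category $\cS_3$. The conjecture is that $\cS_3$ is equivalent to the category $\cR$ of tensor products of minuscule representations, taken with the signs of the quantum group at $q=-1$. Thus every linear relation among web vectors should hold among these Euler characteristics, at every polygon, however singular.

In \cite{FKK} this is proved for $\SL_2$ and $\SL_3$ by checking the web relations. The presentation of Cautis, Kamnitzer and Morrison \cite{CKM} makes the same approach available for $\SL_n$, and the necessary counts in buildings appear in work of Jones \cite{Jones} and McGovern \cite{McGovern}. We therefore regard type $A$ as essentially known. To our knowledge no other type has been treated.

For simply laced $G$ we will enlarge $\cS_3$ to a category $\cS$ by allowing four-valent vertices. Restricting functions to the torus fixed points gives a functor $\rho$.

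\begin{theorem}\label{thm:main}
Let $G$ be of type $A_n$, $D_n$, $E_6$ or $E_7$. Then $\rho:\cS\to\cR$ is an equivalence of pivotal categories. Except in type $E_7$, we have $\cS=\cS_3$.
\end{theorem}

\begin{corollary}\label{cor:conj}
The conjecture holds in types $A_n$, $D_n$ and $E_6$. It fails in types $B_n$, $C_n$ $(n\geq2)$ and $E_7$.
\end{corollary}

The remaining types have no minuscule weights. The failures have a simple cause, namely that there are no trivalent vertices. We do not offer a repaired statement in types $B$ and $C$; an obstruction is given in Section~\ref{sec:earlier}.

Let $P_\vlambda$ be the set of sequences $\vmu=(\mu_0,\dots,\mu_m)$ of dominant weights with $\mu_0=\mu_m=0$ and $\mu_k-\mu_{k-1}\in W\lambda_k$, ordered termwise by dominance. The conditions $\d(L_0,L_k)=\mu_k$ define a stratum $F_\vmu\subset F(\vlambda)$, and the closures of these strata are the irreducible components \cite{FKK}. Write $\cS(\vlambda)$ for the space of functions on $F(\vlambda)$ that belong to $\cS$.

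\begin{theorem}\label{thm:basis}
For $G$ as in Theorem~\ref{thm:main}, the space $\cS(\vlambda)$ has a basis $\{f_\vmu\mid\vmu\in P_\vlambda\}$ such that $f_\vmu$ equals $1$ on $F_\vmu$ and vanishes on $F_{\vmu'}$ unless $\vmu'\leq\vmu$. Hence each component of $F(\vlambda)$ determines a unique function in $\cS(\vlambda)$ that is generically $1$ on it and generically $0$ on the other components. These functions form a basis, and rotation of polygons permutes them.
\end{theorem}

The second basis is an analogue of Lusztig's semicanonical basis \cite{Lusztig:semi}.

Theorem~\ref{thm:basis} is modelled on Fontaine's construction of basis webs for $\SL_n$ \cite{Fontaine}, which builds on \cite{Westbury,FKK}. There, a configuration is controlled by forcing pieces of it into apartments. A web vanishes on polygons that are too wide across one of its cuts, and this yields unitriangularity. We also use apartments, to show that all relations with at most five legs hold in $\cS$. We use a similar vanishing to show that certain extremal vectors can be adjoined to $\cS$ without killing any morphism. With these vectors in hand, large exterior powers of the generating objects are seen to vanish, and Kimura's nilpotence theorem then supplies all remaining relations. No presentation of $\cR$ is needed. The device of adjoining vectors to a tensor category is Deligne's \cite{Deligne}. Our computations for $E_6$ and $E_7$ adapt the classical Peirce decompositions of cubic norm structures and Freudenthal triple systems \cite{McCrimmon,Brown,Cvitanovic}.

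Until Section~\ref{sec:earlier}, $G$ is simply laced. The parts of Theorem~\ref{thm:main} that are special to $E_7$ are proved in Section~\ref{sec:e7}.

\section{Webs as constructible functions}

\subsection{Apartments}

Let $P\supset P_0$ be the weight and root lattices of $G$, with roots of squared length $2$. Let $T\subset H$ be the maximal torus. We identify $\mu\in P$ with the $T$-fixed point $t^\mu$, and call a configuration {\em flat} if it lies in $P$. We use the following standard facts about the affine building \cite{BT,FKK}.
\begin{enumerate}
\item Two points at minuscule distance span an edge, and any two simplices can be made flat simultaneously by $H(\cK)$. Flat configurations that are conjugate under $H(\cK)$ are conjugate under $W\ltimes P$.
\item The distance $\d$ satisfies the triangle inequality for the dominance order.
\item An affine root $a$ is an integer valued affine function on $P$. Its root subgroup $U_a$ fixes $L\in P$ if $a(L)\geq0$. If $a(L)\geq1$, it also fixes every point at minuscule distance from $L$. Along a flat minuscule edge, $a$ changes by at most $1$.
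\end{enumerate}

\subsection{Euler convolution}

Following \cite{FKK}, let $\cE$ be the category whose objects are the sequences $\vlambda$. A morphism is an $H(\cK)$-invariant constructible function on pairs of polylines with the same endpoints. Composition is integration over the middle polyline with respect to Euler characteristic. The tensor product is given by concatenating polylines and multiplying functions, and cups and caps are the constant function $1$ on bigons. A morphism has $k$ {\em legs} if its source and target have total length $k$, so that it is a function on $k$-gons. The category $\cS_3$ is generated by the constant function $1$ on triangles.

If a torus preserves a constructible function, its integral equals its integral over the fixed locus. Hence restriction to flat polygons is a pivotal functor $\rho$. It sends $\lambda$ to the vector space $V_\lambda$ with basis $\{e_\mu\mid\mu\in W\lambda\}$, and a morphism to a matrix indexed by flat paths.

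\subsection{The representation category}

Define operators on $V_\lambda$ by $E_ie_\mu=e_{\mu+\alpha_i}$, $F_ie_\mu=e_{\mu-\alpha_i}$ and $K_ie_\mu=(-1)^{(\alpha_i,\mu)}e_\mu$, where $e_\nu=0$ if $\nu\notin W\lambda$. They act on tensor products by $E_i\otimes1+K_i\otimes E_i$ and $F_i\otimes K_i+1\otimes F_i$. This is the quantum group at $q=-1$, and $\cR$ is the category of weight preserving intertwiners, with cups $\sum e_\mu\otimes e_{-\mu}$.

For fixed $i$, each $V_\lambda$ splits into singlets and doublets. A vector of weight zero is invariant for $E_i,F_i$ exactly when it is a combination of crossless matchings of doublets, with cup $e_+\otimes e_-+e_-\otimes e_+$. In particular it is fixed by the reflection $s_i$, acting by permutation of the basis. So an invariant in $\cR$ is a $W$-invariant function on closed flat paths. The constant function on flat triangles is an example.

The map $\sigma(e_\mu\otimes e_\nu)=e^{\pi i(\mu,\nu)}e_\nu\otimes e_\mu$ is a braiding on $\cR$. It becomes symmetric after a standard twist. The quadratic form $e^{-\pi i(\mu,\mu)}$ on $P/P_0$ defines a pointed braided category $\mathcal L$ \cite{JS}. For a $P/P_0$-graded category $\mathcal A$, let $\mathcal A^\tau\subset\mathcal A\boxtimes\mathcal L$ consist of the objects whose two degrees agree. This has the same morphisms as $\mathcal A$, and its constraints differ only by nonzero scalars. The twist makes the quadratic form on $P$-graded vector spaces trivial, so $\cR^\tau$ is symmetric and has a fibre functor. At $q=-1$ the modules are semisimple with Weyl characters \cite[Ch.~33]{Lusztig:book}. Tannaka duality therefore identifies $\cR^\tau$ with the symmetric category $\rep(G)_{\min}$ of tensor products of minuscule representations, the $e_\mu$ being weight vectors.

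\section{Small Polygons}

\subsection{Pentagons are flat}

For flat points $L,L'$, let $M(L,L')$ be the reductive group generated by $T$ and the $U_a$ with $a(L)=a(L')=0$.

\begin{lemma}\label{lem:Y}
Let $Y$ be the set of points at given minuscule distances from $L$ and from $L'$. If $a(L),a(L')\geq0$ are not both zero, then $U_a$ acts trivially on $Y$. Moreover $Y$ is a finite union of flag varieties of $M(L,L')$.
\end{lemma}

\begin{proof}
The first claim is fact (3). The points at the given distance from $L$ form a flag variety of $M(L,L)\cong H$. The roots with $a(L)=0$ and $a(L')\geq0$ define a parabolic subgroup that preserves $Y$, and each of its orbits contains a flat point. Its unipotent radical acts trivially on $Y$, and its Levi factor is $M(L,L')$.
\end{proof}

\begin{lemma}\label{lem:pentagon}
Every polygon with at most five sides is conjugate to a flat one.
\end{lemma}

\begin{proof}
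With at most four sides, two simplices contain all the vertices. Given a pentagon $L_0,\dots,L_4$, make the edge $L_0L_1$ and the vertex $L_3$ flat. The roots of $M(L_1,L_3)$ with $a(L_0)\geq0$ define a parabolic subgroup that fixes these three points. By Lemma~\ref{lem:Y} it moves $L_2$ to a flat point.

Next take the parabolic subgroup of $M(L_3,L_0)$ defined by $a(L_1)+a(L_2)\geq0$. The integers $a(L_1)$ and $a(L_2)$ differ by at most $1$, so both are nonnegative. This subgroup therefore fixes $L_0,\dots,L_3$, and it moves $L_4$ to a flat point.
\end{proof}

By this lemma and fact (1), a morphism of $\cR$ with at most four legs is the restriction of a unique morphism of $\cE$. We define $\cS\subset\cE$ to be the linear pivotal subcategory generated by these lifts. It contains $\cS_3$, and $\rho$ maps it to $\cR$. Lemma~\ref{lem:pentagon} shows that $\rho$ is injective on morphisms with at most five legs.

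\begin{proposition}\label{prop:trivalent}
In types $A_n$, $D_n$ and $E_6$ we have $\cS=\cS_3$.
\end{proposition}

\begin{proof}
It suffices to show that trivalent webs span the invariants of $\rep(G)_{\min}$ with four legs. For type $A$ see \cite{Fontaine,CKM}.

In type $D_n$ the vertices are the Clifford multiplications $\gamma$, and the number of spinor legs is even. With no spinor legs, the invariants are spanned by the two crossless matchings and the square $\tr(\gamma_a\gamma_b\gamma_c\gamma_d)$. With two, they are spanned by $\gamma_a\gamma_b$ together with $\delta_{ab}$ or $\gamma_b\gamma_a$, according to the cyclic order. With four, consider the rung $\sum\gamma_a\otimes\gamma^a$. It maps a product of two half-spin representations to the product of the two opposite ones. Its square acts on the summand contained in $\bigwedge^k\C^{2n}$, $k\leq n$, by a fixed nonzero multiple of $(n-k)^2$. So the square generates the endomorphism algebra. The rung is invertible on the summands common to its source and target, which are those with $k<n$.

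In type $E_6$, let $V$ have dimension $27$. The rung $V\otimes V^*\to V^*\otimes V$ acts on the summands of dimensions $1,78,650$ by scalars proportional to $10,-5,1$. These are nonzero and have distinct squares, which covers both cyclic orders.
\end{proof}

\begin{proposition}\label{prop:full}
The functor $\rho:\cS\to\cR$ is full.
\end{proposition}

\begin{proof}
The image of $\cS^\tau$ in $\rep(G)_{\min}$ contains the symmetry and is closed under Hermitian adjoints. By Tannaka duality it consists of all intertwiners of the group of unitary families $(g_\lambda)$ that fix the invariants with at most four legs. Such a family fixes the split Casimir element, so it normalizes $\g=\mathrm{Lie}\,G$. The resulting automorphism preserves each minuscule representation and is therefore inner. We may thus assume that each $g_\lambda$ is a scalar. The minuscule weights represent the nonzero classes of $P/P_0$, and there is an invariant whenever two or three of these classes sum to zero. Hence the scalars form a character of $P/P_0$, which is a central element of $G$.
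\end{proof}

\subsection{Reduction to exterior powers}

We now assume the following condition.
\begin{itemize}
\item[$(*)$] For some $k\geq3$, the category $\cS$ is generated by morphisms with at most $k$ legs, and $\rho$ is injective on morphisms with at most $k+2$ legs.
\end{itemize}
We have proved $(*)$ with $k=3$ in types $A_n$, $D_n$ and $E_6$. For $E_7$ it holds with $k=4$, by Proposition~\ref{prop:hexagon}.

The braiding $\sigma$ of two minuscule objects has four legs, so it lifts to $\cS$. Sliding a strand across a generator, cup or cap is a relation with at most $k+2$ legs. Hence $\cS$ is braided, $\cS^\tau$ is symmetric, and $\rho$ is a symmetric tensor functor. Let $\cC$ be the additive Karoubi envelope of $\cS^\tau$. Since $\End(\one)=\C$, traces and dimensions in $\cC$ have their classical values.

\begin{lemma}\label{lem:casimir}
For $X=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_m}$ there is a lift $C_X\in\End_\cC(X)$ of the Casimir operator such that $C_Xf=0$ for all $f:\one\to X$.
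\end{lemma}

\begin{proof}
Let $\Omega_{ab}$ be the lift of the split Casimir element, acting on strands $a$ and $b$. Let $c_a$ be the Casimir scalar of $V_{\lambda_a}$, and set $C_X=\sum_ac_a+\sum_{a\neq b}\Omega_{ab}$. Add a strand numbered $0$. By $(*)$, the operators $\sum_b\Omega_{0b}$ commute with all generators, cups and caps, and so with all morphisms. Thus $\sum_b\Omega_{0b}(1\otimes f)=0$. Give the new strand the label $\lambda_a$, exchange it with strand $a$ and take its partial trace. This yields $(c_a+\sum_{b\neq a}\Omega_{ab})f=0$. Now sum over $a$.
\end{proof}

Call an object $X$ {\em finite} if $\bigwedge^NX=0$ for some $N$. In any rigid symmetric $\C$-linear Karoubian category, finite objects are closed under sums, summands, duals and tensor products. If $X$ is finite and $f\in\End(X)$ satisfies $\tr(f^j)=0$ for all $j\geq1$, then $f$ is nilpotent. These results are due to Kimura \cite{Kimura}; see \cite{AK} for the categorical form.

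\begin{proposition}\label{prop:reduce}
If every minuscule object is finite in $\cC$, then $\rho$ is faithful.
\end{proposition}

\begin{proof}
Take $X$ as above. Every endomorphism of $X$ killed by $\rho$ is nilpotent. In particular $C_X$ satisfies a power of the minimal polynomial of $\rho(C_X)$. So the projection $e$ onto its generalized kernel is a polynomial in $C_X$, and $\rho(e)$ projects onto the invariants. By Lemma~\ref{lem:casimir}, $ef=f$ for all $f:\one\to X$.

Lift a basis of the invariants to $b_i:\one\to X$, and lift the dual basis to $b_i':X\to\one$ with $b_i'e=b_i'$. Then $e-\sum b_ib_i'$ is an idempotent killed by $\rho$, so it is zero. Therefore $f=\sum b_i(b_i'f)$, and the scalars $b_i'f$ depend only on $\rho(f)$. Rotation reduces every morphism to this case.
\end{proof}

\section{Vanishing of Exterior Powers}

We write identities in a symmetric category as multilinear formulas. A formula in free variables stands for an equality of morphisms, and a sum over dual bases stands for a coevaluation. A specific element of $X$ is a morphism $\one\to X$. A faithful symmetric tensor functor detects the vanishing of antisymmetrizers, so we may prove finiteness after any faithful extension of $\cC$.

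\subsection{Types $A$ and $D$}

In type $A_{n-1}$, let $V=V_{\omega_1}$. Suppose that the antisymmetrizer $a_k$ on $V^{\otimes k}$ factors through $V_{\omega_k}$. Then $a_{k+1}=(a_k\otimes1)a_{k+1}(a_k\otimes1)$ factors through an endomorphism of $V_{\omega_k}\otimes V$. This has at most four legs, so it factors through $V_{\omega_{k+1}}$, as it does classically. Here $V_{\omega_n}=\one$ and $V_{\omega_{n+1}}=0$. Thus $V$ is finite, and so are the summands $V_{\omega_k}$ of its powers.

For the other types we use Clifford modules. Let $Q$ have dimension $d\in\C$ and a nondegenerate symmetric form $B$. Let $M$ have dimension in $\C^\times$, and suppose that $\gamma:Q\to M\otimes M^*$ satisfies $\gamma_y\gamma_z+\gamma_z\gamma_y=B(y,z)$. Write $\phi_k:\bigwedge^kQ\to M\otimes M^*$ for the antisymmetrized product. Put $\Gamma(A)=\sum_a\gamma_{e_a}A\gamma_{e^a}$, where $e_a,e^a$ are dual bases of $Q$.

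\begin{lemma}\label{lem:clifford}
We have $\Gamma\phi_k=(-1)^k(d/2-k)\phi_k$, and $\phi_k$ is split injective.
\end{lemma}

\begin{proof}
For the first claim, anticommute $\gamma_{e_a}$ past the $k$ factors. For the second, the Clifford relation and cyclicity of the trace give Wick's formula. It shows that $\tr(\phi_k(y)\phi_k(z))$ is a nonzero multiple of $\dim M\cdot\det B(y_i,z_j)$.
\end{proof}

In type $D_n$, take $Q$ to be the vector object and $M$ the sum of the half-spin objects. The Clifford relation has four legs, so it holds in $\cC$. The operator $\Gamma$ also has four legs, so it satisfies a polynomial equation. Hence $\phi_k=0$ for large $k$, and $Q$ is finite.

The decomposition $M\otimes M^*=\bigoplus_k\bigwedge^kQ$ of the Clifford algebra gives a four-legged relation, which factors the identity of $M\otimes M^*$ through powers of $Q$. So $M\otimes M^*$ is finite. Its $N$th exterior power contains $\bigwedge^NM\otimes\Sym^NM^*$, and $\Sym^NM^*$ has nonzero dimension. Therefore $M$ is finite.

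\subsection{Adjoining extremal vectors}

Let $V=V_\lambda$ be minuscule, let $\alpha$ be the simple root with $(\lambda,\alpha)=1$, and let $k\in\{1,2\}$. Let $\pi\in\End_\cC(V\otimes V)$ lift the projection onto the sum of the summands other than $V_{2\lambda}$ if $k=1$, and other than $V_{2\lambda}$ and $V_{2\lambda-\alpha}$ if $k=2$. Form a symmetric category $\cC'$ by freely adjoining $x_a:\one\to V$ and $\xi_a:V\to\one$ for $1\leq a\leq k$, imposing
$$\pi(x_a\otimes x_b)=0,\qquad(\xi_a\otimes\xi_b)\pi=0,$$
and inverting $\det(\xi_ax_b)$. We always pass to Karoubi envelopes.

\begin{lemma}\label{lem:cut}
The functor $\cC\to\cC'$ is faithful.
\end{lemma}

\begin{proof}
Suppose that $f:X\to Y$ becomes zero, where $X$ and $Y$ are products of minuscule objects. Then $f\cdot\det(\xi_ax_b)^n$ lies in the ideal of relations for some $n$. This expression has degree $n$ in each new variable. Replacing the variables by strands, we get an identity in $\cC$ of the form
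\begin{equation}\label{eq:ideal}
f\otimes g=\sum u\,(1\otimes\pi_{ab})+\sum(1\otimes\pi_{ab})\,u'.
\end{equation}
Here $g\in\End(V^{\otimes kn})$ represents the power of the determinant, and $\pi_{ab}$ is $\pi$ acting on two of the $kn$ new strands.

Let $\beta$ be the flat path that takes $n$ steps $\lambda$, followed, if $k=2$, by $n$ steps $\lambda-\alpha$. Its endpoints are at a distance $\kappa$ with $kn\lambda-\kappa=(k-1)n\alpha$. The determinant equals $1$ on the corresponding weight vectors and their duals, so $g(\beta,\beta)\neq0$.

We claim that $\pi_{ab}$ vanishes on all pairs of polylines whose endpoints are at distance $\kappa$. It is conjugate to $\pi_{12}$, and composition does not move endpoints, so it is enough to treat $\pi_{12}$. For such a polyline the triangle inequality gives $\kappa\leq\d(L_0,L_2)+(kn-2)\lambda$. So $\d(L_0,L_2)=2\lambda$, or else $k=2$ and $\d(L_0,L_2)=2\lambda-\alpha$. Classically $\pi$ is zero on these weight spaces. Since quadrilaterals are flat, the claim follows.

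Now evaluate \eqref{eq:ideal} on an arbitrary polygon $p$ for $f$, with a copy of $\beta$ appended to both of its sides. The right side vanishes, so $f(p)g(\beta,\beta)=0$.
\end{proof}

\subsection{Cubic forms}

Let $J$ be an object of dimension $27$, and suppose that $J$ and $J^*$ carry symmetric trilinear forms $N$. These define products $\times$ by $\br{a\times b,c}=N(a,b,c)$. Call $(J,J^*)$ a {\em cubic pair} if $\tr(\beta\times(a\times\cdot))=10\br{\beta,a}$ for $a\in J$, $\beta\in J^*$, and if both $J$ and $J^*$ satisfy the adjoint identity
\begin{multline}\label{eq:adjoint}
(a\times b)\times(c\times e)+(a\times c)\times(b\times e)+(a\times e)\times(b\times c)\\
=N(a,b,c)e+N(a,b,e)c+N(a,c,e)b+N(b,c,e)a.
\end{multline}
A {\em rank one pair} consists of $x\in J$ and $\xi\in J^*$ with $x\times x=0$, $\xi\times\xi=0$ and $\br{\xi,x}=1$.

\begin{proposition}\label{prop:cubic}
If a cubic pair has a rank one pair, then $J$ is finite.
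\end{proposition}

\begin{proof}
We split $J$ into three pieces, and treat the two nontrivial ones in turn.

{\em The decomposition.} Taking $a=b=x$ in \eqref{eq:adjoint} gives
\begin{equation}\label{eq:rankone}
(x\times c)\times(x\times e)=N(x,c,e)x.
\end{equation}
Put $\epsilon(c)=\xi\times(x\times c)$. Pairing \eqref{eq:rankone} with $\xi$ gives $x\times\epsilon(c)=x\times c$. So $\epsilon$ is an idempotent, and its image $Q=Q_{x,\xi}$ has dimension $10$. Since $\epsilon(x)=0$ and $\xi\epsilon=0$, we have $J=\br{x}\oplus S\oplus Q$, where $\dim S=16$ and $x\times S=0$. The transpose of $\epsilon$ is $x\times(\xi\times\cdot)$, so the dual decomposition $J^*=\br{\xi}\oplus S^*\oplus Q^*$ has the analogous properties.

The map $y\mapsto\bar y=x\times y$ is an isomorphism $Q\to Q^*$ with inverse $\xi\times\cdot$. Hence $B(y,z)=N(x,y,z)$ is nondegenerate on $Q$, and we transport it to $Q^*$. By \eqref{eq:rankone} and its dual,
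$$y\times z=B(y,z)\xi,\qquad\bar y\times\bar z=B(y,z)x.$$
For $s\in S$ it follows that $\gamma_ys=y\times s$ annihilates $x$ and $Q$, so it lies in $S^*$. Dually, $\gamma_y=\bar y\times\cdot$ maps $S^*$ to $S$. Applying \eqref{eq:adjoint} to $(x,y,z,s)$, and doing the same in $J^*$, we obtain $\gamma_y\gamma_z+\gamma_z\gamma_y=B(y,z)$ on $M=S\oplus S^*$.

Applied to $x$ and three elements of $S$, identity \eqref{eq:adjoint} shows that $N$ vanishes on $S$. Hence $S\times S\subset Q^*$. Applied to four elements of $S$, it gives
\begin{equation}\label{eq:fierz}
B(s\times u,s'\times u')+B(s\times u',s'\times u)+B(s\times s',u\times u')=0.
\end{equation}
The same holds in $S^*$.

{\em The object $Q$ is finite.} Give $M$ the symmetric form that pairs $S$ with $S^*$. Each $\gamma_y$ is self-adjoint and exchanges the two summands. Let $A$ be any operator with these two properties, and write its component $S^*\to S$ as a symmetric tensor $u\otimes u'\in S\otimes S$. By \eqref{eq:fierz},
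$$\br{\Gamma(A)s,s'}=B(s\times u,s'\times u')=-\tfrac12B(s\times s',u\times u').$$
So on $S$, and likewise on $S^*$, the operator $\Gamma(A)$ is Clifford multiplication by an element of $Q$. Lemma~\ref{lem:clifford} with $k=1$ shows that $\Gamma^2=16$ on such operators. Hence $(\Gamma^2-16)\Gamma(A)=0$.

This applies to $A=\phi_{13}$, because reversing $13$ letters is an even permutation. But $\Gamma\phi_{13}=8\phi_{13}$. Therefore $\phi_{13}=0$ and $\bigwedge^{13}Q=0$.

{\em The object $S$ is finite.} Freely adjoin $v,w\in Q$, and put $\Delta=B(v,w)^2-B(v,v)B(w,w)$. Invert $r=B(v,v)\Delta$ and adjoin $\sqrt\Delta$. We check that this is faithful. The power $r^n$ is represented by a combination $g$ of matchings of $Q$-strands. Composing $g$ with its transpose gives a number that depends only on $\dim Q=10$. It is positive, as one sees by computing it for Euclidean $\mathbb R^{10}$. So $f\otimes g=0$ implies $f=0$. Adjoining a square root is a free extension.

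The span of $v$ and $w$ now contains isotropic $y,z$ with $B(y,z)=1$. Then $(y,\bar z)$ and $(z,\bar y)$ are rank one pairs, so $Q_{y,\bar z}$ and $Q_{z,\bar y}$ are finite by the previous step. Their idempotents restrict on $S$ to $\gamma_z\gamma_y$ and $\gamma_y\gamma_z$, whose sum is the identity. So $S$ is a summand of $Q_{y,\bar z}\oplus Q_{z,\bar y}$.
\end{proof}

In type $E_6$ the two minuscule representations form a cubic pair \cite{McCrimmon,Cvitanovic}. The defining identities have at most five legs, so they hold in $\cC$. Lemma~\ref{lem:cut} with $k=1$ faithfully adjoins a rank one pair, so both objects are finite. Together with Propositions~\ref{prop:trivalent}, \ref{prop:full} and \ref{prop:reduce}, this proves Theorem~\ref{thm:main} in types $A_n$, $D_n$ and $E_6$.

\section{A Unitriangular Basis}

We deduce Theorem~\ref{thm:basis} from Theorem~\ref{thm:main}. The Karoubi envelope of $\cS$ is now semisimple, with simple objects $V_\nu$ and the fusion rules of $G$. A morphism acts on the constructible functions on polylines from $t^0$ to $t^\kappa$, for each dominant $\kappa$. For an object $Y$ cut out by an idempotent $e$, let $Y_\kappa$ be the image of $e$ on this function space. It is nonzero exactly when $e$ is nonzero on some pair of such polylines. This is the case if $\kappa$ is a weight of $Y$.

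For $\SL_n$, Fontaine's argument rests on the fact that every dominant weight is the length of a geodesic made of minuscule steps. This is false in other types, and the next two lemmas take its place.

\begin{lemma}\label{lem:support}
We have $(V_\nu)_\kappa=0$ unless $\kappa\leq\nu$.
\end{lemma}

\begin{proof}
If $V_\nu$ occurs in a product of at most two minuscule objects, the claim holds because quadrilaterals are flat. This covers $\nu=\omega_i$ for every leaf $i$ of the Dynkin diagram, except for the leaf $2$ of $E_7$ in Bourbaki's numbering.

Fix a node $j$, and put $s(Y)=\max\{(\omega_j,\kappa)\mid Y_\kappa\neq0\}$. Then $s(Y\otimes Y')=s(Y)+s(Y')$. One inequality is the triangle inequality. The other follows by concatenating two polygons so that their diagonals form a geodesic. Set $\delta(\nu)=s(V_\nu)-(\omega_j,\nu)\geq0$. We must show that $\delta=0$.

The set $\Sigma$ of zeros of $\delta$ is closed under addition. If $\nu\in\Sigma$, $i\neq j$ and $(\nu,\alpha_i)>0$, then $2\nu-\alpha_i\in\Sigma$, since $V_{2\nu-\alpha_i}\subset V_\nu\otimes V_\nu$. This new weight is positive at every neighbour of $i$.

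Suppose that each component of the diagram with $j$ removed contains a node $i$ with $\omega_i\in\Sigma$. Then the group generated by $\Sigma$ contains every $\alpha_i$ with $i\neq j$. It also contains a minuscule weight, so it has full rank. Choose a simplicial cone $D$ of full dimension spanned by elements of $\Sigma$. Each weight in $D$ is an element of $\Sigma$ plus one of finitely many dominant weights, so $\delta$ is bounded on $D$ by some constant $c$.

Given $\eta$ and $n$, choose $\nu\in\Sigma$ so deep in $D$ that every highest weight of $V_\eta^{\otimes n}\otimes V_\nu$ lies in $D$. Then
$$n\,s(V_\eta)+(\omega_j,\nu)\leq(\omega_j,n\eta+\nu)+c.$$
Letting $n$ grow gives $\delta(\eta)=0$.

This handles every case except $j=4$ in $E_7$, where it remains to show that $\omega_2\in\Sigma$. Suppose $(V_{\omega_2})_\kappa\neq0$ and write $\kappa=\omega_2-\sum c_i\alpha_i$. We already know that $c_1,c_3\geq0$. Dominance of $\kappa$ gives $c_3\geq2c_1$ and $c_4\geq2c_3-c_1$, so $c_4\geq0$.
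\end{proof}

\begin{lemma}\label{lem:rank}
The space $(V_\nu)_\nu$ is one-dimensional.
\end{lemma}

\begin{proof}
Call $\nu$ {\em thin} if this holds. In that case an idempotent with image $V_\nu$ has the form $u(p)v(p')$ on pairs of polylines with endpoints at distance $\nu$. The functions $u$ and $v$ may be taken $H(\cK)$-invariant. Indeed, the stabilizer of the two endpoints is connected, and it scales $u$ and $v$ by characters. These characters have finite image, because a constructible function takes finitely many values.

Consider $V_\nu\otimes V_{\nu'}$ at distance $\nu+\nu'$. By Lemma~\ref{lem:support}, only the summand $V_{\nu+\nu'}$ contributes, and the junction point is unique. The idempotent there is the product of those of the two factors. Hence $\nu+\nu'$ is thin if and only if both $\nu$ and $\nu'$ are. Minuscule weights are thin.

Now let $\omega_i$ be thin, and consider $V_{\omega_i}\otimes V_{\omega_i}$ at distance $\kappa=2\omega_i-\alpha_i$. Since $\omega_i-\alpha_i$ is not dominant, the junction point is at distance exactly $\omega_i$ from the first endpoint, and the last endpoint is at distance exactly $\omega_i$ from it. These junction points form a $\PP^1$, an orbit of the rank one subgroup attached to $i$. Up to the factors $u$ and $v$, the idempotent of $V_\kappa$ is therefore an $\SL_2$-invariant function on $\PP^1\times\PP^1$. It is determined by its flat values, which form the matrix of the projection onto the highest weight vector of $V_\kappa$.

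As $(\kappa,\alpha_i)=0$, this vector and the corresponding covector are fixed by $s_i$, which exchanges the two flat junction points. So the function is constant and $\kappa$ is thin. It follows that $\omega_l$ is thin for every neighbour $l$ of $i$. The diagram is connected, so all weights are thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
For $\vmu\in P_\vlambda$, compose the inclusions $V_{\mu_k}\to V_{\mu_{k-1}}\otimes V_{\lambda_k}$ to obtain $f_\vmu\in\cS(\vlambda)$. Its first $k$ strands factor through $V_{\mu_k}$. By Lemma~\ref{lem:support} it vanishes unless $\d(L_0,L_k)\leq\mu_k$ for all $k$.

Let $u_k$ span $(V_{\mu_k})_{\mu_k}$, viewed as an invariant function of $(L_0,\dots,L_k)$. We may take $u_m=f_\vmu$. Where $\d(L_0,L_{k-1})=\mu_{k-1}$, Lemma~\ref{lem:rank} shows that $u_k$ is $u_{k-1}$ times an invariant function of the triangle $(L_0,L_{k-1},L_k)$. Such a triangle can be made flat, with vertices $0,\mu_{k-1},\mu_k$, so these triangles form a single orbit. By induction $f_\vmu$ is constant on $F_\vmu$.

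The constant is the coefficient of the flat path $\vmu$ in $\rho(f_\vmu)$. It is nonzero, because a highest weight vector of $V_{\mu_{k-1}}\otimes V_{\lambda_k}$ has a nonzero component along the highest weight line of the first factor. Rescale it to $1$. The $f_\vmu$ are then independent, and they form a basis since $\dim\cS(\vlambda)=|P_\vlambda|$.

Taking generic values on the components is thus an isomorphism from $\cS(\vlambda)$ to $\C^{P_\vlambda}$. Rotation preserves $\cS$ and permutes the components, which gives the last assertion.
\end{proof}

\section{Agreement with Earlier Work}\label{sec:earlier}

\subsection{$\SL_n$}

Theorem~\ref{thm:main} contains the cases $n=2,3$ of \cite{FKK}. For general $n$, let $w_\vmu$ be one of the coherent webs of \cite{Fontaine}. A polygon in $F_\vmu$ has exactly one filling by $w_\vmu$, and a polygon in $F_{\vmu'}$ has none unless $\vmu'\leq\vmu$. So the functions $E(w_\vmu)$ may serve as the first basis in Theorem~\ref{thm:basis}. Fontaine's webs are therefore unitriangular with respect to the semicanonical basis, as they are with respect to the Satake basis.

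\subsection{Types $B_n$, $C_n$ and $E_7$}

Each of these groups has a single minuscule representation $V$, on which the centre acts by $-1$. There is no invariant in $V^{\otimes3}$, so every web is a union of arcs and circles. Thus $\cS_3$ has only two independent morphisms with four legs. On the other hand $V\otimes V$ has at least three summands. This completes the deduction of Corollary~\ref{cor:conj} from Theorem~\ref{thm:main}.

In type $C_n$, four-valent vertices of the kind used here do not help. An invariant function on quadrilaterals has six flat values $z_1,\dots,z_6$. For orthogonal weights $\mu,\nu$ of $V$, they are taken on the pairs of paths
\begin{gather*}
(\mu,\mu\mid\mu,\mu),\qquad(\mu,\nu\mid\mu,\nu),\qquad(\mu,\nu\mid\nu,\mu),\\
(\mu,-\mu\mid\mu,-\mu),\qquad(\mu,-\mu\mid-\mu,\mu),\qquad(\mu,-\mu\mid\nu,-\nu).
\end{gather*}
Suppose that the function is a combination of crossless matchings for each root. A long root gives $z_4=z_1+z_5$. A short root gives $z_2=z_1+z_3$, $z_4=z_2+z_6$ and $z_6=z_3+z_5$. These force $z_3=0$, and again only two dimensions remain.

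\section{Specialization to $E_7$}\label{sec:e7}

Here $V$ has dimension $56$, and the generators of $\cS$ have four legs. We first prove $(*)$ and then show that $V$ is finite.

\begin{lemma}\label{lem:torus}
Every hexagon is fixed by a nontrivial torus of $H(\cK)$ defined over $\C$, up to conjugacy.
\end{lemma}

\begin{proof}
Make the edges $L_0L_1$ and $L_3L_4$ flat, and put $x=L_0+L_4-L_1-L_3\in P$. Let $a$ be a root of $M(L_1,L_3)$. Its slope along $x$ is $a(L_0)+a(L_4)$, and both terms lie in $\{0,\pm1\}$. If the slope is positive, then $U_a$ fixes the four flat points, and it fixes $L_5$ by Lemma~\ref{lem:Y}. By the Bruhat decomposition, these root subgroups move $L_2$ to a point fixed by the cocharacter $x$. Using $M(L_0,L_4)$ and $-x$, we move $L_5$ in the same way without moving the other vertices. If $x\neq0$ we are done.

If $x=0$, put $\mu=L_1-L_0=L_4-L_3$, $\zeta=L_3-L_1$ and $\eta=L_4-L_0=\zeta+2\mu$. By symmetry we may assume $|\zeta|\leq|\eta|$. Inner products of weights of $V$ lie in $\frac12+\mathbb Z$, and $|\mu|^2=3/2$. A sum of two weights has squared length $0$, $2$, $4$ or $6$. The sets of possible middle points have dimensions $27$, $10$, $1$ and $0$ respectively.

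We have $|\eta|^2-|\zeta|^2=4(\zeta,\mu)+6\equiv2\pmod4$. The squared lengths $(4,6)$ are impossible, since $\eta$ would be twice a weight whose inner product with $\mu$ is $1$. So either $\zeta=0$ and $\eta=2\mu$, or $\zeta$ is a root with $(\zeta,\mu)=-1$ and $|\eta|^2=4$.

The roots orthogonal to $\mu$ and $\zeta$ generate a semisimple group $R$ that fixes the four flat points. It has type $E_6$ in the first case and $D_5$ in the second. The pair $(L_2,L_5)$ varies in a space of dimension $27$ or $11$. A unipotent subgroup of $R$ has codimension at least $42$ or $25$. So the stabilizer of $(L_2,L_5)$ in $R$ contains a nontrivial torus.
\end{proof}

\begin{proposition}\label{prop:hexagon}
The functor $\rho$ is injective on morphisms of $\cS$ with six legs.
\end{proposition}

\begin{proof}
Let $\rho(f)=0$ and let $p$ be a hexagon. After conjugation, Lemma~\ref{lem:torus} places $p$ in the fixed locus of a subtorus of $T$. This locus is the affine Grassmannian of a proper Levi subgroup, which we may take to be standard. By torus localization, restriction to it commutes with composition.

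The components of this Grassmannian are products of components of the Grassmannians of the simple factors, which have types $A$, $D$ or $E_6$. Each step of type $V$ is minuscule or zero in each factor. A generator of $\cS$ restricts to a function on quadrilaterals whose flat values are invariant under the $E_i,F_i$ of the Levi subgroup. So it restricts to a sum of products of morphisms in the categories $\cS$ of the factors, and hence so does $f$. Theorem~\ref{thm:main} is already proved for these factors. Since $f$ vanishes on flat polygons, its restriction is zero, and $f(p)=0$.
\end{proof}

\begin{proposition}\label{prop:e7}
The object $V$ is finite in $\cC$.
\end{proposition}

\begin{proof}
The representation $V$ has a symplectic form and a triple product for which $\br{[a,b,c],e}$ is totally symmetric \cite{Brown,Cvitanovic}. We normalize them so that
$$(a\cdot b)c=[a,b,c]+\br{a,c}b+\br{b,c}a$$
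defines the equivariant surjection $\Sym^2V\to\g$. Then $a\cdot b$ is a traceless derivation of the form and of the triple product, and so also of the product $\cdot$. Moreover
\begin{equation}\label{eq:killing}
\tr((a\cdot b)(c\cdot e))=-24\br{(a\cdot b)c,e}.
\end{equation}
All these identities have at most six legs, so they hold in $\cC$.

Apply Lemma~\ref{lem:cut} with $k=2$, identifying $V^*$ with $V$. After a change of basis we have elements $x_1,x_2,y_1,y_2$ with
$$x_a\cdot x_b=y_a\cdot y_b=0,\qquad\br{x_1,x_2}=\br{y_1,y_2}=0,\qquad\br{x_a,y_b}=\delta_{ab}.$$
Put $x=x_1$, $y=y_1$ and $h=x\cdot y$. Then $hx=-3x$ and $hy=3y$. For $c$ orthogonal to $x$ and $y$ we have
$$(y\cdot c)x=(h-1)c,\qquad(x\cdot c)y=(h+1)c.$$
Applying the derivation $y\cdot c$ to $x\cdot x=0$ gives $x\cdot(h-1)c=0$. Evaluating this on $y$ gives $h^2c=c$. Hence
$$V=\br{x}\oplus J_-\oplus J_+\oplus\br{y},$$
where $h=\pm1$ on $J_\pm$. We have $x\cdot J_-=0$, and symmetrically $y\cdot J_+=0$. The form pairs $J_-$ with $J_+$, and both have dimension $27$ because $\tr h=0$.

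In what follows, the letters $a,a',a'',e$ denote elements of $J_+$ and $b,b'$ denote elements of $J_-$. Define
$$a\times a'=[x,a,a']\in J_-,\qquad b\times b'=[y,b,b']\in J_+,$$
and let $N(a,a',a'')=\br{a\times a',a''}$, which is symmetric. The derivation $x\cdot a$ sends $y$ to $2a$, sends $a'$ to $a\times a'$, and sends $b$ to $2\br{a,b}x$. Likewise $y\cdot b$ sends $x$ to $-2b$, sends $b'$ to $b\times b'$, and sends $a$ to $2\br{b,a}y$.

Applying $x\cdot a$ to $y\cdot a'=0$ gives $a\cdot a'=-\frac12\,y\cdot(a\times a')$. Therefore
\begin{align*}
[a,a',a'']&=-N(a,a',a'')y,\\
[a',a'',b]&=-\tfrac12(a'\times a'')\times b+\br{b,a'}a''+\br{b,a''}a'.
\end{align*}
Apply the derivation $x\cdot e$ to the first equation, and expand the three resulting terms by the second. We obtain \eqref{eq:adjoint} for $a,a',a'',e$, with the right side multiplied by $4$. The substitution $(x,y)\mapsto(y,-x)$ gives the same identity in $J_-$.

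The operator $(y\cdot b)(x\cdot a)$ has trace $48\br{b,a}$ by \eqref{eq:killing}. The summands $\br{x}$, $J_-$ and $\br{y}$ contribute $0$, $4\br{b,a}$ and $4\br{b,a}$. So $b\times(a\times\cdot)$ has trace $40\br{b,a}$ on $J_+$. After dividing the product on $J_-$ by $4$, we conclude that $(J_+,J_-)$ is a cubic pair.

Finally, $x\cdot x_2=0$ and $y\cdot y_2=0$ give $x_2\in J_-$ and $y_2\in J_+$. We have $y_2\times y_2=(y_2\cdot y_2)x=0$, and similarly $x_2\times x_2=0$. So $(y_2,x_2)$ is a rank one pair. By Proposition~\ref{prop:cubic}, $J_+$ is finite, and hence so is $V$.
\end{proof}

Propositions~\ref{prop:full} and \ref{prop:reduce} now complete the proof of Theorem~\ref{thm:main}.

\end{document}
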